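\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{ques}[theo]{Question}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheoremstyle{par}{11pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{~#3.}}
\theoremstyle{par}
\newtheorem{pp}[theo]{}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title[The defect of the Bruhat--Tits decomposition]{The defect of the Bruhat--Tits decomposition for tori and reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

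\begin{abstract}
Bruhat and Tits asked whether the local points of a torus over a global field are generated by the rational points and the maximal compact subgroup. This is known to fail. We compute the quotient for every torus, and its parahoric analogue for every reductive group, with no restriction on ramification. If the local splitting field has degree $d$, exponent $m$ and ramification index $e$, the quotients that occur are exactly the finite abelian groups killed by $\gcd(e,d/e,d/m)$. For tori, this bound holds over every discretely valued field. We also determine which simple groups, quasi-split over the completion, act strongly transitively on their building through their rational points.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note deals with the following problem.

\begin{ques}\label{Question}
Let $K$ be a field with a discrete valuation $v$, and let $G$ be a reductive $K$-group. Let $P$ be a parahoric subgroup of $G(K_v)$ or, if $G$ is a torus, its maximal bounded subgroup. What is the set
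$$G(K)\backslash G(K_v)/P\,?$$
For which local splitting fields is it always a single point?
\end{ques}

\begin{pp}[{Context}]
Bruhat and Tits asked whether this set is always a point for a torus over a global field and its maximal compact subgroup \cite[Remark 8.3]{CTS87}. Colliot-Th\'el\`ene and Sansuc proved this for unramified tori. Colliot-Th\'el\`ene and Suresh \cite{CTSu} gave further positive cases and disproved a local and a semi-local variant.

Counterexamples at a single place were found by Oki \cite{Oki}, in connection with Shimura varieties, and by Zidani \cite{Zi}. Both use the Kottwitz morphism. Zidani also shows that when wild inertia is cyclic, the parahoric version of the set is the defect of weak approximation \cite[Proposition 9]{Zi}, and that this can fail otherwise \cite[Remark 10]{Zi}.
\end{pp}

We answer Question~\ref{Question} completely over global fields. Write $G(K_v)^0$ for the kernel of the Kottwitz morphism and $T(K_v)^1$ for the maximal bounded subgroup of a torus. The sets in question are then the abelian groups
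$$\Delta^0_v(G)=G(K_v)/G(K)\,G(K_v)^0\qquad\text{and}\qquad \Delta^1_v(T)=T(K_v)/T(K)\,T(K_v)^1 .$$

\begin{theo}\label{ThmMain}
Let $v$ be a discrete valuation on a field $K$. Let $E/K_v$ be a Galois extension of degree $d$ and ramification index $e$, whose Galois group has exponent $m$. Put
$$n=\gcd(e,\ d/e,\ d/m).$$
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $K$-torus $T$ split by $E$, the group $\Delta^1_v(T)$ is finite and killed by $n$.
\item If $K$ is global, then $\Delta^0_v(G)$ is finite and killed by $n$ for every reductive $K$-group $G$ split by $E$.
\item If $K$ is global, then every finite abelian group killed by $n$ is isomorphic to $\Delta^1_v(T)$ for some $K$-torus $T$ split by $E$, and to $\Delta^0_v(G)$ for some semisimple $K$-group $G$ split by $E$.
\end{enumerate}
\end{theo}

Part (a) allows imperfect residue fields. Over a global field, the theorem shows that \emph{the decomposition holds for all tori split by $E$ if and only if each Sylow subgroup of $\Gal(E/K_v)$ is cyclic or lies in the inertia group}.

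Parts (b) and (c) come from an exact formula, valid for any finite set $\Sigma$ of finite places of a global field $K$. Let $L/K$ be a finite Galois extension, with group $\Gamma$, over which $G$ is an inner form of a split group. Let $D_w\supset I_w$ be decomposition and inertia groups at a place $w$. For $H\subset \Gamma$, put
$$h(H)=\mathrm{Im}\big(H_1(H,\pi_1(G))\to H_1(\Gamma,\pi_1(G))\big).$$
This depends only on the conjugacy class of $H$.

\begin{theo}\label{ThmFormula}
With this notation,
$$\Delta^0_\Sigma(G)\;\cong\;\sum_{w}h(D_w)\ \Big/\ \Big(\sum_{w\notin\Sigma}h(D_w)+\sum_{v\in\Sigma}h(I_v)\Big).$$
If $G=T$ is a torus, the same formula gives $\Delta^1_\Sigma(T)$ once $h(I_v)$ is replaced by the image in $H_1(\Gamma,T_*)$ of
$$J_v=\ker\big(H_1(D_v,T_*)\to H_1(D_v/I_v,\ (T_*)_{I_v}/\mathrm{torsion})\big).$$
\end{theo}

Deleting the terms $h(I_v)$ gives the known formula for the defect of weak approximation (see \cite{Sa} and \cite{Bo}).

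\begin{pp}[{A question of Tits}]
For simply connected groups, the decomposition says that $G(K)$ is transitive on the chambers of the building. One may ask for more. The action is \emph{strongly transitive} if, for some system of apartments, it is transitive on pairs formed by an apartment and one of its chambers. Tits suggested that anisotropic groups over global fields should give actions that are Weyl transitive without being strongly transitive \cite[\S 3.1]{Ti}. This has been examined for norm one groups of division algebras by Abramenko and Brown \cite{AB07} and by Zaremsky \cite{Za}.

Fix a pinned split simply connected almost simple group $G_0$, with set of simple roots $\Pi$. Its Chevalley involution commutes with the pinned automorphisms. Given continuous homomorphisms $\varepsilon:\Gal_K\to\{\pm1\}$ and $\delta:\Gal_K\to\mathrm{Aut}(\Pi)$, we can therefore twist $G_0$ by both, letting $-1$ act as the Chevalley involution. Call the result $G(\varepsilon,\delta)$. For instance, $G(1,\delta)$ is quasi-split, and over $\RR$ the group $G(\varepsilon,1)$ with $\varepsilon\neq1$ is compact.
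\end{pp}

\begin{theo}\label{ThmTits}
Let $v$ be a discrete valuation on a field $K$. Let $G$ be a simply connected absolutely almost simple $K$-group such that $G_{K_v}$ is quasi-split and not of type ${}^2A_{2r}$. Then $G(K)$ acts strongly transitively on the building of $G(K_v)$ if and only if $G\cong G(\varepsilon,\delta)$, where $\varepsilon$ is trivial on $\Gal_{K_v}$ and the groups $\delta(\Gal_K)$ and $\delta(\Gal_{K_v})$ have the same orbits on $\Pi$.
\end{theo}

Type ${}^2A_{2r}$ is settled in Remark~\ref{RemA2r}.

\begin{pp}[{Method and plan}]
Section~\ref{SecBounds} proves Theorem~\ref{ThmMain}(a) by comparing valuations of arbitrary points with those of $R$-trivial points. Section~\ref{SecDuality} identifies the annihilators of $T(K_v)^0$ and $T(K_v)^1$ under local duality and deduces Theorem~\ref{ThmFormula}. In Section~\ref{SecExamples} we globalize $E/K_v$ so that the other places contribute as little as possible, and we obtain all the groups in Theorem~\ref{ThmMain}(c) by dimension shifting. Section~\ref{SecTits} proves Theorem~\ref{ThmTits}.

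Two things are left open. Over non-global fields we only give upper bounds, and for non-commutative groups the bound is weaker (Proposition~\ref{PropReductive}). We also do not treat strong transitivity at places where $G$ is not quasi-split; over a global field these are finite in number.
\end{pp}

\section*{Notations}

Reductive groups are connected. We use the following notation.
\begin{itemize}
\item $\Gal_F$ is the absolute Galois group of a field $F$.
\item $T^*$ and $T_*$ are the character and cocharacter lattices of a torus $T$.
\item $\pi_1(G)$ is the algebraic fundamental group of $G$, and $\Gsc$ is the simply connected cover of its derived group.
\item $K_\Sigma=\prod_{v\in\Sigma}K_v$. The groups $\Delta^0_\Sigma$ and $\Delta^1_\Sigma$ are defined with $K_\Sigma$ in place of $K_v$.
\end{itemize}

Suppose that the residue field of $v$ is perfect, and let $I$ be the inertia group. The Kottwitz morphism
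$$\kappa_G:G(K_v)\longrightarrow(\pi_1(G)_I)^{\Gal_{K_v}}$$
is functorial in $G$, compatible with unramified extensions, and has open kernel $G(K_v)^0$. It is surjective if $K_v$ is a local field or if $G$ is a quasi-trivial torus. For a torus, $T(K_v)^1$ is the inverse image of the torsion subgroup. See \cite[\S7]{Ko} and \cite[Chapter 11]{KP}.

If $P$ is parahoric, then $G(K_v)^0$ is the product of $P$ and the image of $\Gsc(K_v)$. Over a global field, $\Gsc(K)$ is dense in $\Gsc(K_v)$. Since $P$ is open, this gives $G(K)\backslash G(K_v)/P=\Delta^0_v(G)$, as stated above.

\section{Bounds over an arbitrary valued field}\label{SecBounds}

Here $K$ is any field with a discrete valuation $v$. We keep the notation of Theorem~\ref{ThmMain}, and we write $D=\Gal(E/K_v)$. For $H\subset D$, put $N_H=\sum_{\sigma\in H}\sigma$.

\begin{pp}[{$R$-trivial points}]\label{ParR}
Let $T$ be a $K$-torus, and choose a flasque resolution $1\to S\to Q\to T\to1$ over $K$. For an extension $F/K$, let $RT(F)$ be the image of $Q(F)$. We use the following facts from \cite{CTS77}.
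\begin{enumerate}[label=(\roman*)]
\item The groups $RT(F)$ are stable under norms.
\item $RT(F)$ contains $\lambda(F^\times)$ for every cocharacter $\lambda$ defined over $F$, because $\lambda$ lifts to $Q$.
\item $RT(F)=T(F)$ if $T_F$ is split by a cyclic extension, by the theorem of Endo and Miyata.
\item $RT(K_v)$ lies in the closure of $T(K)$, because $Q$ is a rational variety.
\end{enumerate}
\end{pp}

Suppose that $E$ splits $T$. The normalized valuation of $E$ gives a $D$-equivariant map
$$\nu:T(E)=T_*\otimes E^\times\longrightarrow T_*.$$
It sends $T(K_v)$ into $(T_*)^D$, with kernel $T(K_v)^1$.

\begin{lemm}\label{LemVal}
For every $t\in T(K_v)$, we have $\frac de\,\nu(t)\in N_D(T_*)$.
\end{lemm}

\begin{proof}
Choose a complete discretely valued extension $F/K_v$ with ramification index $1$ and algebraically closed residue field. A compositum $E'=EF$ is Galois and totally ramified over $F$, and its group $H$ is a subgroup of $D$. The normalized valuation of $E'$ restricts to $|H|/e$ times that of $E$.

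The $H$-module $E'^\times$ is cohomologically trivial, and hence so is $T_*\otimes E'^\times$ (see \cite[IX, \S5 and X, \S7]{Se}). Thus $t$ is a norm from $T(E')$. Taking valuations, we find $\lambda\in T_*$ with
$$\frac{|H|}{e}\,\nu(t)=N_H(\lambda).$$
Now apply the sum of a set of representatives of $D/H$. As $\nu(t)$ is fixed by $D$, we get $\frac de\,\nu(t)=N_D(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}\textup{(a)}]
Since $T(K_v)^1$ is open, (iv) shows that $\Delta^1_v(T)$ is a quotient of the finitely generated group
$$A=\nu(T(K_v))/\nu(RT(K_v)).$$
It suffices to show that each of $e$, $d/e$ and $d/m$ kills $A$. Let $\varpi$ and $\varpi_E$ be uniformizers of $K_v$ and $E$.

For $\lambda\in(T_*)^D$, the point $\lambda(\varpi)$ lies in $RT(K_v)$ and has valuation $e\lambda$. So $e$ kills $A$.

For $\lambda\in T_*$, the point $N_{E/K_v}(\lambda(\varpi_E))$ lies in $RT(K_v)$ and has valuation $N_D(\lambda)$. By Lemma~\ref{LemVal}, $d/e$ kills $A$.

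Finally, let $C\subset D$ be cyclic and let $t\in T(K_v)$. By (i) and (iii),
$$t^{[D:C]}=N_{E^C/K_v}(t)\in RT(K_v).$$
The greatest common divisor of the indices $[D:C]$ is $d/m$.
\end{proof}

We pass from reductive groups to tori by the standard device of $z$-extensions.

\begin{lemm}\label{LemZ}
Let $G$ be a reductive $K$-group. Let $L/K$ be a finite Galois extension, with group $\Gamma$, over which $G$ is an inner form of a split group. There is a central extension
$$1\to Z\to G'\to G\to1,\qquad Z=(R_{L/K}\GG_m)^r,$$
such that the derived group of $G'$ is $\Gsc$. The torus $T=G'/\Gsc$ is split by $L$, and the map $H_1(H,T_*)\to H_1(H,\pi_1(G))$ is bijective for all $H\subset\Gamma$.
\end{lemm}

\begin{proof}
Let $R$ be the radical of $G$, and let $\mu$ be the kernel of $\Gsc\times R\to G$. This is a finite group of multiplicative type split by $L$, so it embeds in some $Z=(R_{L/K}\GG_m)^r$. Take $G'=(\Gsc\times R\times Z)/\mu$. Then $T$ is a quotient of $R\times Z$, and there is an exact sequence
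$$0\to\ZZ[\Gamma]^r\to T_*\to\pi_1(G)\to0.$$
The last assertion follows because $H_1=\widehat H^{-2}$.
\end{proof}

\begin{lemm}\label{LemInv}
Assume that the residue fields at $\Sigma$ are perfect. If $G'\to G$ is a central extension of reductive groups by a quasi-trivial torus $Z$, then $\Delta^0_\Sigma(G')\cong\Delta^0_\Sigma(G)$.
\end{lemm}

\begin{proof}
The map is surjective on $K$-points and on $K_\Sigma$-points, and $Z(K)$ is dense in $Z(K_\Sigma)$. It remains to see that $G'(K_v)^0\to G(K_v)^0$ is surjective (compare \cite[Lemma 8]{Zi}).

As $(Z_*)_I$ is torsion-free, it embeds in $\pi_1(G')_I$ as the kernel of the map to $\pi_1(G)_I$. If $g'$ lifts an element of $G(K_v)^0$, then $\kappa_{G'}(g')$ is therefore a Galois-invariant element of $(Z_*)_I$. It equals $\kappa_Z(z)$ for some $z\in Z(K_v)$, and $g'z^{-1}$ is the required lift.
\end{proof}

\begin{prop}\label{PropReductive}
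Assume that $K$ has characteristic $0$ and that the residue field of $v$ is perfect. For every reductive $K$-group $G$ split by $E$, the group $\Delta^0_v(G)$ is killed by $d/e$. In particular, it vanishes if $E/K_v$ is totally ramified.
\end{prop}

\begin{proof}
Apply Lemma~\ref{LemZ} with the smallest possible $L$, which embeds in $E$. By Lemma~\ref{LemInv}, we may assume that $\Gsc\subset G$. Let $p:G\to T=G/\Gsc$ be the quotient map, so that $\kappa_G=\kappa_T\circ p$.

The algebraic closure of $K$ in $E$ is henselian with completion $E$, so it splits $G$. Hence $G$ is split by a finite extension $K'\subset E$ of $K$ that is dense in $E$. Every element of $T(K')$ lifts to a split maximal torus of $G_{K'}$, and thus to an $R$-trivial element of $G(K')$. The norm principle of Gille and Merkurjev \cite{Gi,Me} states that the norm of the image in $T(K')$ of an $R$-trivial element lies in $p(G(K))$. Therefore $N_{K'/K}(T(K'))\subset p(G(K))$.

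Let $g\in G(K_v)$, and let $\lambda\in T_*$ represent $\kappa_G(g)$. Choose $x\in T(K')$ close to $\lambda(\varpi_E)$ at the place induced by $E$, and close to $1$ at the other places above $v$. Then $\kappa_T(N_{K'/K}(x))$ is the sum of the conjugates of $\kappa_G(g)$ under $D/I$. This sum is $\frac de\,\kappa_G(g)$.
\end{proof}

\section{Duality and the Kottwitz morphism}\label{SecDuality}

In this section and the next, $K$ is global. Our aim is Theorem~\ref{ThmFormula}.

\begin{pp}[{Tate--Nakayama duality}]\label{ParDuality}
We use the following two statements (see \cite[I, \S\S2, 4 and 8]{Mi}).
\begin{enumerate}[label=(\roman*)]
\item For a torus $T$ over a local field $F$, the cup product identifies $H^2(F,T^*)$ with the group of continuous characters of finite order of $T(F)$. Restriction to a finite separable extension is dual to the norm.
\item For a torus $T$ over $K$, the continuous characters of finite order of $T(\mathbb A_K)/T(K)$ are exactly the maps $(t_w)\mapsto\sum_w\langle t_w,\beta_w\rangle$ with $\beta\in H^2(K,T^*)$.
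\end{enumerate}
If a Galois extension with group $H$ splits a torus $T$ over a field $F$, then the inflation map $H^2(H,T^*)\to H^2(F,T^*)$ is injective. Its image consists of the classes killed by that extension. For finite $H$ we have, naturally in $H$ and $T$,
\begin{equation}\label{EqDual}
H^2(H,T^*)=H^1(H,T^*\otimes\QQ/\ZZ)=\Hom(H_1(H,T_*),\QQ/\ZZ).
\end{equation}
\end{pp}

The first part of the next lemma is a form of Kottwitz's description of the characters that are trivial on $T(F)^0$ (see \cite[\S3.3]{Ha}). We give a direct proof.

\begin{lemm}\label{LemLocal}
Let $T$ be a torus over a non-archimedean local field $F$. Suppose that it is split by a finite Galois extension with group $D$ and inertia group $I$. Let $\beta\in H^2(D,T^*)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\beta$ annihilates $T(F)^0$ if and only if its restriction to $I$ is zero.
\item $\beta$ annihilates $T(F)^1$ if and only if it comes from $H^2(D/I,(T^*)^I)$.
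\end{enumerate}
\end{lemm}

\begin{proof}
(a) We show more generally that a class $\beta\in H^2(F,T^*)$ annihilates $T(F)^0$ if and only if it dies over the maximal unramified extension $F^\unr$.

Suppose that $\beta$ dies over a finite unramified extension $F'$. Then it annihilates $N_{F'/F}(T(F'))$. This group contains $T(F)^0$, by Lang's theorem applied to the connected N\'eron model.

Conversely, suppose that $\beta$ annihilates $T(F)^0$, and let $r$ be its order. Choose a finite unramified extension $F'/F$ such that $\Gal_{F'}$ acts trivially on $(T_*)_I$. Let $F''/F'$ be unramified of degree $r$. The Kottwitz morphisms over $F'$ and $F''$ are surjective with the same target, so $T(F'')=T(F')\,T(F'')^0$. Hence
$$N_{F''/F}(T(F''))\subset T(F)^r\,T(F)^0 .$$
The class $\beta$ annihilates this group, so it dies over $F''$.

(b) Let $T_u$ be the unramified quotient of $T$ with character lattice $(T^*)^I$. Boundedness is tested on $F$-rational characters, so $T(F)/T(F)^1$ embeds in the finitely generated group $T_u(F)/T_u(F)^1=T_u(F)/T_u(F)^0$. Characters of finite order extend along this embedding. By the statement proved in (a), applied to $T_u$, the class $\beta$ thus annihilates $T(F)^1$ if and only if it comes from $H^2(F^\unr/F,(T^*)^I)$.

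To return to the finite level, use the Hochschild--Serre exact sequence
$$H^2(D/I,(T^*)^I)\to\ker\big(H^2(D,T^*)\to H^2(I,T^*)\big)\to H^1(D/I,H^1(I,T^*))$$
and its analogue for $\Gal_F$. The group $H^1(I,T^*)$ is the same in both, so the right-hand terms are related by an injective inflation map. Hence $\beta$ comes from the left-hand term of one sequence if and only if it does so for the other.
\end{proof}

\begin{lemm}\label{LemAb}
Let $G$ be a reductive $K$-group whose derived group is simply connected, and let $T=G/\Gsc$. Then $\Delta^0_\Sigma(G)\cong\Delta^0_\Sigma(T)$.
\end{lemm}

\begin{proof}
The Kottwitz morphisms of $G$ and $T$ at $\Sigma$ are surjective with the same target. We must show that $G(K)$ and $T(K)$ have the same image in it.

Let $t\in T(K)$, and let $Q\to T$ be as in \S\ref{ParR}. This map is surjective on points at each real place, by \S\ref{ParR}(iii). By weak approximation for $Q$, there is $x\in T(K)$ close to $1$ at $\Sigma$ and close to $t$ at the real places. Then $tx^{-1}$ has the same Kottwitz invariants at $\Sigma$ as $t$, and it lies in the identity component of $T(K_w)$ for each real $w$.

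The fibre of $G\to T$ above $tx^{-1}$ is therefore a $\Gsc$-torsor that is trivial at all real places. It has a $K$-point by the theorems of Kneser, Harder and Chernousov (see \cite[Theorem 6.6]{PR} and \cite{Har}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFormula}]
By Lemmas~\ref{LemZ}, \ref{LemInv} and~\ref{LemAb}, we may assume that $G=T$ is a torus split by $L$. The group $\Delta^0_\Sigma(T)$ is finitely generated. It is killed by $[L:K]$, because $T(L)$ is dense in $T(L\otimes_KK_\Sigma)$ and we can take norms. So it is finite.

Its characters are the continuous characters of finite order of $T(\mathbb A_K)/T(K)$ that are trivial on $T(K_w)$ for $w\notin\Sigma$ and on $T(K_v)^0$ for $v\in\Sigma$. By \S\ref{ParDuality}, its dual is therefore $\mathcal B/\mathcal B_0$, where
\begin{align*}
\mathcal B&=\{\beta\in H^2(K,T^*)\mid \beta_w=0\text{ for }w\notin\Sigma,\ \beta_v\text{ annihilates }T(K_v)^0\text{ for }v\in\Sigma\},\\
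\mathcal B_0&=\{\beta\in H^2(K,T^*)\mid \beta_w=0\text{ for all }w\}.
\end{align*}

The restriction to $L$ of a class $\beta\in\mathcal B$ is a tuple of characters of $\Gal_L$ that are trivial at almost all places. It vanishes by Chebotarev's theorem. Thus $\mathcal B\subset H^2(\Gamma,T^*)$.

By Lemma~\ref{LemLocal}(a), $\mathcal B$ consists of the classes that restrict to zero on $D_w$ for $w\notin\Sigma$ and on $I_v$ for $v\in\Sigma$. Under \eqref{EqDual}, it is the annihilator of the denominator in the theorem. In the same way, $\mathcal B_0$ is the annihilator of the numerator. This proves the first formula.

For $\Delta^1_\Sigma(T)$ we argue identically, using Lemma~\ref{LemLocal}(b). The lattice dual to $(T^*)^{I_v}$ is $(T_*)_{I_v}/\mathrm{torsion}$. So the image of $H^2(D_v/I_v,(T^*)^{I_v})$ in $H^2(D_v,T^*)$ is the annihilator of $J_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}\textup{(b)}]
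Take $L$ as small as possible in Theorem~\ref{ThmFormula}. Then $D_v$ is a quotient of $D=\Gal(E/K_v)$, and $\Delta^0_v(G)$ is a quotient of the finite group $H_1(D_v,\pi_1(G))$.

This quotient map kills the homology coming from $I_v$. It also kills the homology coming from any cyclic subgroup of $D_v$, since by Chebotarev's theorem such a subgroup is a decomposition group at infinitely many places. By transfer, $\Delta^0_v(G)$ is killed by the indices of all these subgroups in $D_v$. Hence it is killed by $d/e$ and by $d/m$.

Finally, $D$ has a cyclic quotient of order $d/e$. So $d/e$ divides $m$, which means that $d/m$ divides $e$. Thus $n=\gcd(d/e,d/m)$.
\end{proof}

\section{Groups with prescribed defect}\label{SecExamples}

We now show that the bound is attained, for the given field $K$, place $v$ and extension $E$.

\subsection{The general construction}

\begin{lemm}\label{LemGlob}
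There is a finite Galois extension $L/K$, with completion $E$ at a place above $v$, such that $D_v\cap gD_wg^{-1}$ is cyclic for every place $w\neq v$ and every $g\in\Gal(L/K)$.
\end{lemm}

\begin{proof}
Write $E=K_v[x]/(f)$ with $f$ monic. Let $f_1\in K[x]$ be monic of the same degree and close to $f$ at $v$, and let $L_1$ be its splitting field. By Krasner's lemma, $L_1$ has completion $E$ above $v$.

Let $R$ be the finite set of places other than $v$ that ramify in $L_1$. By weak approximation, choose $f_2$ in the same way, with the extra condition that it splits into linear factors at each place of $R$. Let $L_2$ be its splitting field, and put $L=L_1L_2$.

Then $L$ has completion $E$ above $v$, so $D_v$ injects into both groups $\Gal(L_i/K)$. For $w\neq v$, the image of $D_w$ in at least one of these two groups is cyclic. The intersection $D_v\cap gD_wg^{-1}$ embeds in a conjugate of that image.
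\end{proof}

\begin{lemm}\label{LemShift}
Let $L/K$ be finite Galois with group $\Gamma$, and let $A$ be a finite $\Gamma$-module. There is a semisimple $K$-group $G$ split by $L$, together with isomorphisms
$$H_1(H,\pi_1(G))\cong\widehat H^0(H,A)\qquad(H\subset\Gamma)$$
that are compatible with corestriction.
\end{lemm}

\begin{proof}
Let $N\geq2$ kill $A$. Embedding twice in coinduced modules gives an exact sequence
$$0\to A\to C_0\to C_1\to\pi\to0$$
of finite $\Gamma$-modules killed by $N$, with $C_0$ and $C_1$ cohomologically trivial. The connecting maps identify $H_1(H,\pi)=\widehat H^{-2}(H,\pi)$ with $\widehat H^0(H,A)$.

The module $\pi$ embeds in $(\ZZ/N\ZZ)[\Gamma]^r$ for some $r$. The latter is the fundamental group of $(R_{L/K}\mathrm{PGL}_N)^r$. Let $G$ be the central cover of this group corresponding to $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}\textup{(c)}]
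Let $B$ be a finite abelian group killed by $n$. Take $L$ as in Lemma~\ref{LemGlob}, and put $\Gamma=\Gal(L/K)$ and $D=D_v$. Apply Lemma~\ref{LemShift} to
$$A=B\otimes\ZZ[\Gamma/D].$$
We obtain a semisimple group $G$ split by $E$, with
$$H_1(\Gamma,\pi_1(G))=\widehat H^0(\Gamma,A)=B/dB=B.$$

Let $H\subset\Gamma$. The group $A^H$ is generated by the elements $b\otimes s$, where $s$ is the sum of an $H$-orbit in $\Gamma/D$. For the orbit of $gD$, the corestriction of $b\otimes s$ is $[D:D\cap g^{-1}Hg]\,b$. Hence
$$h(H)=\sum_{g\in\Gamma}\,[D:D\cap g^{-1}Hg]\,B .$$
It follows that $h(D)=B$. For $H=I_v$, all these indices are multiples of $d/e$. For $H=D_w$ with $w\neq v$, they are multiples of $d/m$ by Lemma~\ref{LemGlob}. In both cases $h(H)=0$. Theorem~\ref{ThmFormula} now gives $\Delta^0_v(G)\cong B$.

Lemma~\ref{LemZ} provides a torus $T$ split by $L$ with the same homology groups, so $\Delta^0_v(T)\cong B$. By \cite[Lemma 0.6]{CTS87}, there is an exact sequence of $\Gamma$-lattices
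$$0\to M\to T'_*\to T_*\to0$$
in which $M$ is a permutation lattice and $\widehat H^{-1}(H,T'_*)=0$ for all $H\subset\Gamma$. The torsion subgroup of $(T'_*)_{I_v}$ is $\widehat H^{-1}(I_v,T'_*)=0$, so $T'(K_v)^1=T'(K_v)^0$. By Lemma~\ref{LemInv},
$$\Delta^1_v(T')=\Delta^0_v(T')\cong\Delta^0_v(T)\cong B.\qedhere$$
\end{proof}

\begin{rema}
The hypothesis of \cite[Proposition 9]{Zi} is necessary for each individual extension $E$. Indeed, suppose that the wild inertia group $W$ of $E/K_v$ is a non-cyclic $p$-group. Repeat the construction with $A=(\ZZ/p\ZZ)[\Gamma/W]$. This gives a torus $T$ split by $E$ with $h(I_v)\neq0$ and $h(D_w)=0$ for all $w\neq v$. By \S\ref{ParDuality} and Lemma~\ref{LemLocal}(a), some continuous character of $T(K_v)$ is trivial on $T(K)$ and non-trivial on $T(K_v)^0$. So $T(K_v)^0$ is not contained in the closure of $T(K)$.
\end{rema}

\subsection{A wildly ramified example}

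\begin{pp}[{A triquadratic field}]
Let $L=\QQ(\sqrt{-1},\sqrt2,\sqrt5)$, and let $T$ be its norm one torus over $\QQ$. Here $T_*$ is the augmentation ideal of $\ZZ[\Gamma]$, so
$$H_1(H,T_*)=H_2(H,\ZZ)=\Lambda^2H.$$
Only $2$ and $5$ have non-cyclic decomposition groups. We have $D_2=\Gamma\cong(\ZZ/2\ZZ)^3$, while
$$I_2=\Gal(L/\QQ(\sqrt5))\qquad\text{and}\qquad D_5=\Gal(L/\QQ(\sqrt{-1}))$$
are distinct planes in $\Gamma$. Therefore
$$\Delta^0_2(T)=\Lambda^2\Gamma/(\Lambda^2D_5+\Lambda^2I_2)\cong\ZZ/2\ZZ .$$
The defect of weak approximation at $2$ is $\Lambda^2\Gamma/\Lambda^2D_5\cong(\ZZ/2\ZZ)^2$. So the two defects can be distinct while both are non-zero.
\end{pp}

\section{Strong transitivity}\label{SecTits}

We return to an arbitrary discretely valued field and prove Theorem~\ref{ThmTits}.

\begin{pp}[{Apartments}]\label{ParApart}
Let $G$ be simply connected, absolutely almost simple, and quasi-split over $K_v$. Since $K_v$ is complete, every apartment in the complete system of the building belongs to a maximal $K_v$-split torus $S$ (see \cite[\S2.8]{BT}). Its stabilizer is $N_G(S)(K_v)$, which acts through the affine Weyl group. The latter is simply transitive on the chambers of the apartment.

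An action is strongly transitive if and only if it is Weyl transitive and the stabilizer of some apartment is transitive on the chambers of that apartment \cite[\S6.1]{AB08}. A dense subgroup of $G(K_v)$ is Weyl transitive, because stabilizers of pairs of chambers are open.
\end{pp}

\begin{pp}[{The groups $G(\varepsilon,\delta)$}]\label{ParTwist}
Let $T$ be the twist of the pinned torus of $G_0$. The Galois group acts on its roots through $\varepsilon\delta$. For an orbit $O$ of $\delta$ on $\Pi$, let $U_O$ be the torus whose character lattice is $\ZZ^O$ twisted by $\varepsilon$. The simple roots and the simple coroots give isomorphisms
\begin{equation}\label{EqTori}
T^\ad\overset{\sim}{\longrightarrow}\prod_OU_O\qquad\text{and}\qquad\prod_OU_O\overset{\sim}{\longrightarrow}T .
\end{equation}
Each $U_O$ is a Weil restriction of a one-dimensional torus. In particular, $T$ is a rational variety.

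Outside type ${}^2A_{2r}$, the roots in $O$ are pairwise orthogonal. Put $w_O=\prod_{\alpha\in O}s_\alpha$. On the copy of $\mathrm{SL}_2$ attached to a simple root $\alpha$, the Chevalley involution is $g\mapsto{}^tg^{-1}$. It fixes the standard lift $n_\alpha$ of $s_\alpha$. Hence $n_O=\prod_{\alpha\in O}n_\alpha$ is a $K$-point of $G(\varepsilon,\delta)$ lifting $w_O$.
\end{pp}

\begin{lemm}\label{LemLift}
Let $G$ be the twist of $G(\varepsilon,\delta)$ by a class $c=(c_O)\in H^1(K,T^\ad)$. Let $O$ be an orbit of pairwise orthogonal roots. Then $w_O$ lifts to $N_G(T)(K)$ if and only if $c_O=0$.
\end{lemm}

\begin{proof}
Under the twisted action, $\gamma\in\Gal_K$ sends $n_O$ to
$$c_\gamma\, n_O\,c_\gamma^{-1}=\Big(\prod_{\alpha\in O}\alpha^\vee(\alpha(c_\gamma))\Big)\,n_O .$$
In terms of \eqref{EqTori}, the class of the $T$-torsor $Tn_O$ is therefore the image of $c_O$ under the inclusion of the direct factor $U_O$ in $T$.
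\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTits}]
Suppose that the action is strongly transitive. By \S\ref{ParApart}, there is a maximal $K_v$-split torus $S$ such that $N=G(K)\cap N_G(S)(K_v)$ maps onto the affine Weyl group.

Choose $t\in N$ acting by a translation on which no relative root vanishes. Since $G_{K_v}$ is quasi-split, the centralizer of $S$ is a maximal torus, and it contains $t$. Every absolute root restricts to a non-zero relative root, so its value at $t$ has non-zero valuation. Thus $t$ is regular semisimple. Its connected centralizer $T$ is a maximal $K$-torus, and $T_{K_v}$ is the centralizer of $S$. Choose a base $\Pi$ of the roots of $T$ that is stable under $\Gal_{K_v}$.

The elements of $N$ are $K$-rational and normalize $T$. So the action of $\Gal_K$ on $T_*$ commutes with the relative Weyl group $W_v$. The latter is the subgroup of the absolute Weyl group fixed by $\Gal_{K_v}$, so it contains the reflection in the highest root $\tilde\alpha$. It follows that
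$$\gamma(\tilde\alpha^\vee)=\varepsilon(\gamma)\,\tilde\alpha^\vee\qquad(\gamma\in\Gal_K)$$
for some character $\varepsilon:\Gal_K\to\{\pm1\}$.

The $W_v$-orbit of $\tilde\alpha^\vee$ spans the irreducible representation $V=S_*\otimes\RR$. Hence $\gamma$ acts on all of $V$ as the scalar $\varepsilon(\gamma)$. In particular, $\varepsilon$ is trivial on $\Gal_{K_v}$. The automorphism $\delta(\gamma)=\varepsilon(\gamma)\gamma$ fixes $V$ pointwise. As $V$ contains a regular dominant vector, $\delta(\gamma)$ is a diagram automorphism. Both $\delta(\Gal_K)$ and $\delta(\Gal_{K_v})$ have fixed space $V$, so they have the same orbits on $\Pi$.

The groups $G$ and $G(\varepsilon,\delta)$ now have maximal tori with the same Galois action on the root datum. So $G$ is the twist of $G(\varepsilon,\delta)$ by some $c\in H^1(K,T^\ad)$. Every $w_O$ belongs to $W_v$ and therefore lifts to $N$. Lemma~\ref{LemLift} gives $c=0$, and so $G\cong G(\varepsilon,\delta)$.

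\medskip
Conversely, let $G=G(\varepsilon,\delta)$ satisfy the conditions of the theorem. Then $T_{K_v}$ is the centralizer of a maximal split torus $S$, and the $w_O$ are the simple reflections of $W_v$. They lift to the elements $n_O\in G(K)$. Moreover, $T(K)$ is dense in $T(K_v)$ because $T$ is rational. Hence $G(K)\cap N_G(S)(K_v)$ maps onto the affine Weyl group.

It remains to check that $G(K)$ is dense in $G(K_v)$. Let $G_O$ be the $K$-subgroup generated by the root groups of $\pm O$. It is a Weil restriction of a form of $\mathrm{SL}_2$, so it is rational, and $G_O(K)$ is dense in $G_O(K_v)$. The groups $G_O(K_v)$ generate $G(K_v)$, since $G_{K_v}$ is simply connected and quasi-split. We conclude by \S\ref{ParApart}.
\end{proof}

\begin{rema}\label{RemA2r}
In type ${}^2A_{2r}$, the middle orbit $O=\{\alpha,\beta\}$ consists of two adjacent roots. Here $w_O=s_{\alpha+\beta}$, with lift $n_\alpha n_\beta n_\alpha$. Let $\sigma$ be the automorphism of $U_O$ that exchanges $\alpha$ and $\beta$. The computation of Lemma~\ref{LemLift} shows that the obstruction to lifting $w_O$ is $(1+\sigma)c_O$. The group $G_O$ has absolute rank $2$, so it is still rational, and $H^1(K_v,T^\ad)=0$. The proof above thus applies with one change in the conclusion: one must also allow the twists of $G(\varepsilon,\delta)$ by the classes $c_O\in H^1(K,U_O)$ with $(1+\sigma)c_O=0$.
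\end{rema}

\begin{rema}
If $G$ splits over $K_v$, the theorem says that the only strongly transitive groups are the $G(\varepsilon,1)$ with $\varepsilon$ trivial at $v$. In type $A$, these are the split group and the special unitary groups of the forms $x_1\bar x_1+\dots+x_r\bar x_r$ over quadratic extensions in which $v$ splits.

Now let $G$ be of type $E_8$ over a number field. It splits at every finite place and is determined by its real forms \cite[Chapter 6]{PR}. The character $\varepsilon$ can be prescribed at $v$ and at the real places. So, for any finite place $v$, the action is strongly transitive if and only if $G$ is split or compact at each real place. The behaviour that Tits expected therefore occurs exactly when $G$ has real rank $4$ at some place. In particular, it does not occur for the compact form over $\QQ$.
\end{rema}

\end{document}
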